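# No nonlinear Shannon limit in dual-polarization fiber with normal dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic Manakov equation, the standard continuous-time model of a dual-polarization fiber with dispersion, Kerr nonlinearity and distributed amplifier noise. The transmitter and receiver are strictly limited to a fixed bandwidth $W$, and the receiver has thermal noise. For normal dispersion we prove that the capacity is at least $\big(\tfrac{W-2\Omega}{6}-o(1)\big)\log P$ as the launch power $P$ tends to infinity. Here $\Omega$ is an explicit linewidth that does not depend on $P$; it is about 0.15 GHz for a 2000 km link with 500 GHz of amplifier bandwidth. The signals that achieve this rate have bounded bandwidth at every point of the fiber. Hence, for $W>2\Omega$, both capacity and spectral efficiency are unbounded.

## 1. The problem and the result

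### 1.1 Previous results

Rates achieved on optical fiber with conventional signals peak at a finite launch power [1, 2]. The peak is called the *nonlinear Shannon limit*. Capacity itself cannot decrease with power [3]. Whether it stays bounded at fixed bandwidth is a long-standing open question [4, 5]. The best previous results are as follows.

- **Upper bounds.** Kramer, Yousefi and Kschischang [5, 6] proved the bound $\log(1+\mathrm{SNR})$ per complex dimension for discretizations of the stochastic nonlinear Schrödinger equation.
- **Lower bounds for the waveform channel.** The best ones are evaluated by simulation at finite powers; see García-Gómez and Kramer [7] and Secondini et al. [8].
- **Lower bounds for discrete-time models.** The per-sample channel without dispersion supports the rate $\frac12\log P+O(1)$ [9, 10]. Following [11, 12], Sefidgaran and Yousefi [13] proved the same lower bound for a split-step model with a fixed number of time samples. They point out that their model has no filter or bandwidth constraint, and that its capacity may differ from that of the continuous-time channel.
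- **Spectral broadening.** Kramer [14] showed that this distinction matters. In his scalar dispersion-free waveform model, signal–noise mixing broadens *every* input to a bandwidth of order at least $\sqrt P$. The spectral efficiency then tends to zero, although the per-sample rate is unbounded. He suspected that these bounds are a reasonable guide to other fiber models, and posed the case with noise, nonlinearity and dispersion as an open problem.

To my knowledge, no unbounded lower bound was known for any continuous-time model with dispersion, Kerr nonlinearity, distributed noise and a bandlimited receiver. We prove one.

### 1.2 The channel

Fix positive constants $\beta_2,\gamma,L,N_A,B,N_0,W$. The field $U=(U_1,U_2)\in\mathbb C^2$ obeys the Manakov equation [15, 16]

$$
dU=\Big(-i\frac{\beta_2}{2}\,\partial_t^2U+i\gamma|U|^2U\Big)dz+d\mathcal N,\qquad 0\le z\le L. \tag{1}
$$

The sign $\beta_2>0$ means normal dispersion.

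As in [5], we take $t\in\mathbb R/T\mathbb Z$ and let $T\to\infty$. We do not truncate (1) to finitely many frequencies. The amplifier noise has bandwidth $B$:

$$
\mathcal N_j(z,t)=\sqrt{N_A/T}\sum_{|k|\le BT/2}w_{jk}(z)\,e^{2\pi ikt/T},\qquad j=1,2.
$$

Here the $w_{jk}$ are independent circular complex Brownian motions with $\mathbb E|w_{jk}(z)|^2=z$.

Write $\langle u\rangle=T^{-1}\int_0^Tu\,dt$, and let $\Pi$ be the projection onto the frequencies $[-W/2,W/2]$. An input is *admissible* if it is independent of the noise and satisfies $\Pi U(0)=U(0)$ and $\mathbb E\langle|U(0)|^2\rangle\le P$. As in [14], the receiver observes

$$
Y=\Pi\big(U(L)+Z\big),
$$

where $Z$ is independent white Gaussian noise of spectral density $N_0$ in each polarization. The capacity, in nats per second, is

$$
\mathcal C(P)=\liminf_{T\to\infty}\ \frac1T\sup_{\text{admissible}} I\big(U(0);Y\big).
$$

For each $T$ this rate is achieved by coding over independent blocks. The limit $T\to\infty$ is taken before $P\to\infty$, so our estimates must be uniform in $T$.

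### 1.3 The result

Define the frequency

$$
\Omega=\frac1{2\pi}\sqrt{\frac{2\gamma N_ABL}{\beta_2}} .
$$

**Theorem 1.** *Suppose that $W>2\Omega$.*

*(a) The capacity is unbounded, and its order of growth is exactly $\log P$:*

$$
\frac{W-2\Omega}{6}\ \le\ \liminf_{P\to\infty}\frac{\mathcal C(P)}{\log P}\ \le\ \limsup_{P\to\infty}\frac{\mathcal C(P)}{\log P}\ \le\ 2W .
$$

*(b) Every coefficient below $(W-2\Omega)/6$ is achieved by inputs with $|U(0,t)|^2\le P$ for all $t$ and with the following properties. Uniformly in $z\in[0,L]$ and $j=1,2$,*

$$
\frac{\mathbb E\langle|\partial_tU(z)|^2\rangle}{4\pi^2\,\mathbb E\langle|U(z)|^2\rangle}\le\Omega^2+o(1),
\qquad
\frac{\mathbb E\langle|(1-\Pi)U_j(z)|^2\rangle}{\mathbb E\langle|U_j(z)|^2\rangle}\le\frac{16\,\Omega}{W}+o(1).
$$

*Here $o(1)$ refers to $T\to\infty$ followed by $P\to\infty$.*

By (b) and Chebyshev's inequality, the 99% bandwidth stays bounded along the whole fiber. Therefore the spectral efficiency tends to infinity even if, as in [14], one divides the rate by the larger of $W$ and the propagating bandwidth. The second inequality in (b) treats each polarization separately, so a strong component cannot mask the broadening of a weak one.

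As an example, take the parameters of [14, Table I]: $\gamma=1.27\,(\mathrm{W\,km})^{-1}$, $L=2000$ km, $N_A=6.674\times10^{-24}$ W/Hz/m and $B=500$ GHz. Put $W=B$ and $\beta_2=20\ \mathrm{ps^2/km}$. Then $\Omega\approx0.15$ GHz and $16\Omega/W<0.5\%$.

The theorem does not cover anomalous dispersion or the capacity of the scalar equation; see Section 7.

### 1.4 The idea

We launch a strong carrier in one polarization, and data of power about $P^{2/3}$ in the other. With normal dispersion, energy conservation forces the total intensity to stay nearly constant. The carrier therefore dips wherever the data intensity rises, and this screens the Kerr effect. We prove that the data propagate *linearly*, apart from a random factor that they share with the carrier. The bandwidth of this factor is bounded independently of $P$, and the receiver learns enough about it from the carrier.

Several ingredients have antecedents.

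- The separation of density and polarization waves is known at a formal level for two-component condensates [17].
- Lemma 4 is inspired by the weak–strong stability argument of Jerrard and Smets for binormal curvature flow [18].
- Lemma 5 uses the acoustic regime of the defocusing equation; compare [19].
- Pilot carriers in the orthogonal polarization are used in self-homodyne detection [20].

## 2. The linearization theorem

Measure distance in units of $L$, time in units of $\sqrt{\beta_2L/2}$, and power in units of $1/(\gamma L)$. Keep the letters $T,W,B,\Omega,P$ for the rescaled quantities. Theorem 1 is invariant under this change. For large $P$ put

$$
\varepsilon=\sqrt{2/P},\qquad \delta=\varepsilon^{1/3},\qquad \lambda=\varepsilon^{-2},\qquad
\psi=(a,b)=\varepsilon e^{i\lambda z}\,\overline U .
$$

A prime denotes $\partial_t$, and $\psi^*$ is the conjugate transpose. With $\rho=|\psi|^2$ and $r=\rho-1$, equation (1) becomes

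$$
d\psi=i(\psi''-\lambda r\psi)\,dz+\varepsilon\,dw,\qquad 0\le z\le1. \tag{2}
$$

By circular symmetry, $w$ has the same form as $\mathcal N$, with $N_A$ replaced by the constant $\nu=(2\pi\Omega)^2/B$. Thus $\mathbb E|w_j(z,t)|^2=\sigma^2z$, where

$$
\sigma^2=\nu\,\frac{2\lfloor BT/2\rfloor+1}{T}\ \longrightarrow\ (2\pi\Omega)^2\qquad(T\to\infty).
$$

For a random function $u$ of $t$, write $\|u\|_p=(\mathbb E\langle|u|^p\rangle)^{1/p}$.

**Theorem 2.** *Let $0<\delta\le1$, $\varepsilon=\delta^3$ and $T\ge\delta^{-2}$. Let $g$ be a smooth, deterministic, $T$-periodic solution of the linear equation $\partial_zg=ig''$, with*

$$
|g|+|g'|+|g''|\le A\delta\qquad\text{for all }t\text{ and all }z\in[0,1].
$$

*Put $g_0=g(0,\cdot)$, and solve (2) with the initial condition*

$$
a(0)=1-\tfrac12|g_0|^2,\qquad b(0)=g_0. \tag{3}
$$

*Then for every $z\in[0,1]$,*

$$
\|b-ag\|_1\le C\delta^2,\qquad \|b-ag\|_2\le C\delta^{3/2},
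$$

$$
\big\||a|^2-1\big\|_1\le C\delta^2,\qquad \|\psi'\|_2^2\le\sigma^2z+C\delta^2 .
$$

*The constant $C$ depends only on $A$, $B$ and $\nu$.*

Sections 3–5 prove this theorem. Throughout the paper, $C$ and the constants in $O(\cdot)$ are **independent of $\delta$, $T$ and $z$**.

The noise in (2) is additive and is a trigonometric polynomial in $t$. The space $H^s$ is an algebra for $s\ge1$. The contraction principle therefore gives a unique adapted local solution, smooth in $t$, which continues as long as its $H^1$ norm is bounded. Global existence is checked in the next proof.

## 3. Energy bounds

Let $m=2\operatorname{Im}(\psi^*\psi')$. Define the local martingales

$$
M_\pm=2\varepsilon\operatorname{Re}\int_0^z(\bar a\,dw_1\pm\bar b\,dw_2),\qquad
M_0=2\varepsilon\operatorname{Im}\int_0^z(dw^*\,\psi'+\psi^*dw').
$$

At each $t$ we have $d[M_\pm]=2\varepsilon^2\sigma^2\rho\,dz$. Itô's formula gives the mass and momentum balances

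$$
d\rho=(-m'+2\varepsilon^2\sigma^2)\,dz+dM_+,\qquad dm=-\Sigma'\,dz+dM_0, \tag{4}
$$

where $\Sigma=4|\psi'|^2-\rho''+\lambda\rho^2$. The second equation has no Itô correction because the noise spectrum is symmetric.

**Lemma 3.** *For $0\le z\le1$,*

$$
\|\psi'\|_2^2\le\sigma^2z+C\delta^2,\qquad \|b\|_2^2=\langle|g_0|^2\rangle+\varepsilon^2\sigma^2z\le C\delta^2, \tag{5}
$$

$$
\|(1+|\psi|)\psi'\|_2+\|\rho\|_3\le C,\qquad \|(1+|\psi|)r\|_2+\|M_\pm\|_3\le C\varepsilon. \tag{6}
$$

*Proof.* **The Hamiltonian.** The noiseless flow conserves $\mathcal H=\langle|\psi'|^2+\frac\lambda2r^2\rangle$. With noise, Itô's formula gives

$$
d\mathcal H=\big(\sigma^2(1+3\langle r\rangle)+O(\varepsilon^2)\big)dz+2\varepsilon\operatorname{Re}\langle\psi'^*dw'+\lambda r\,\psi^*dw\rangle. \tag{7}
$$

Indeed, the Itô correction to $r^2$ is $4\varepsilon^2\sigma^2r+2\varepsilon^2\sigma^2\rho$, and the correction to $|\psi'|^2$ is a constant of size $O(\varepsilon^2)$.

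For fixed $T$ and $\varepsilon$, the drift and diffusion coefficients in (7) are bounded by a multiple of $1+\mathcal H$. Stopping, the Burkholder–Davis–Gundy (BDG) inequality and Gronwall's lemma show that $\sup_z\mathcal H$ has all moments. So the solution is global, and the local martingales in this paper are true martingales. The one possible exception arises for $Q$ below, and we handle it by stopping.

By (3), $r(0)=|g_0|^4/4=O(\delta^4)$. Hence $\mathcal H(0)=O(\delta^2)$. By (4), $\mathbb E\langle r\rangle=O(\delta^4)$ for all $z$. Taking expectations in (7) gives

$$
\mathbb E\mathcal H\le\sigma^2z+C\delta^2 .
$$

This proves the first part of (5). The second part is Itô's formula for $\langle|b|^2\rangle$, which the noiseless flow conserves.

**A second conserved quantity.** We use the next even-order conservation law of the Manakov system, in the form

$$
Q=\Big\langle\varepsilon^2|\psi''|^2+2\rho|\psi'|^2+\tfrac34\rho'^2+\tfrac14m^2+\tfrac\lambda2r^2(\rho+2)\Big\rangle .
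$$

To verify it, switch off the noise and put $q=\psi''-\lambda\rho\psi$. Then $q_z=i(q''-\lambda rq)-\lambda\rho_z\psi$, so

$$
\frac d{dz}\langle|q|^2\rangle=\lambda\big\langle\rho_z\,(2|\psi'|^2-\rho''+2\lambda\rho^2)\big\rangle .
$$

The noiseless form of (4) gives $\frac d{dz}\langle m^2\rangle=-2\langle\rho_z\Sigma\rangle$. Combining the two identities,

$$
\frac d{dz}\Big\langle|q|^2+\tfrac\lambda4m^2\Big\rangle
=\lambda\Big\langle\rho_z\big(-\tfrac12\rho''+\tfrac32\lambda\rho^2\big)\Big\rangle
=\frac d{dz}\Big\langle\tfrac\lambda4\rho'^2+\tfrac{\lambda^2}2\rho^3\Big\rangle .
$$

Integration by parts gives

$$
\langle|q|^2\rangle=\langle|\psi''|^2+2\lambda\rho|\psi'|^2+\lambda\rho'^2+\lambda^2\rho^3\rangle .
$$

Since $r^2(\rho+2)=\rho^3-3\rho+2$ and $\langle\rho\rangle$ is conserved, $Q$ is conserved.

Now restore the noise. Write $w=\sum_\mu e_\mu(t)\,\omega_\mu(z)$ with independent standard real Brownian motions $\omega_\mu$. Pointwise in $t$,

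$$
\sum_\mu\big(|e_\mu|^2+|e_\mu'|^2+|e_\mu''|^2\big)\le C .
$$

The drift of $Q$ is $\frac{\varepsilon^2}2\sum_\mu D^2Q(\psi)[e_\mu,e_\mu]$. The three middle terms of $Q$ are quartic in $(\psi,\psi')$. The last term is $\lambda$ times a polynomial of degree six in $\psi$. Hence the drift is at most

$$
C\big\langle\varepsilon^4+\varepsilon^2(\rho+|\psi'|^2)+1+\rho^2\big\rangle\le C(1+\mathcal H).
$$

Since $Q\ge0$ and $Q(0)\le C$, stopping and Fatou's lemma give $\mathbb EQ\le C$.

The bounds on $\mathbb E\mathcal H$ and $\mathbb EQ$ give the estimates for $\psi'$ and $r$ in (6). The estimate for $\rho$ follows from $\rho^3\le8+4r^2\rho$. The estimate for $M_\pm$ then follows from BDG. ∎

## 4. Linear propagation up to a timing error

Introduce the Stokes parameters $S,D$ and their fluxes $J,K$:

$$
S=b\bar a,\qquad D=|a|^2-|b|^2,
$$

$$
J=i(b'\bar a-b\bar a'),\qquad K=2\operatorname{Im}(\bar bb'-\bar aa').
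$$

The large potential $\lambda r$ acts equally on $a$ and $b$. It therefore cancels from the equations

$$
dS=J'\,dz+\varepsilon(\bar a\,dw_2+b\,d\bar w_1),\qquad dD=K'\,dz+dM_-. \tag{8}
$$

The key algebraic fact is

$$
KS-DJ=i(S\rho'-\rho S'). \tag{9}
$$

Indeed, both sides expand to $i\big(\bar a^2b\,a'+\bar a\,b^2\,\bar b'-|a|^2\bar a\,b'-|b|^2b\,\bar a'\big)$. When $\rho\equiv1$, the right side of (9) equals $-iS'$, which is linear in $S$.

To make the combination (9) appear, define a random clock

$$
x(z,t)=t+\xi(z,t),\qquad \xi(z,t)=\int_0^zK(s,t)\,ds .
$$

It is continuously differentiable in $z$ and satisfies $x(z,t+T)=x(z,t)+T$. We do not need it to be monotone in $t$.

Put $\kappa=1-D(0)=2|g_0|^2-|g_0|^4/4$, so that $|\kappa|+|\kappa'|\le C\delta^2$. By (8),

$$
x'=D+\kappa-M_-=1+r-2|b|^2+\kappa-M_-. \tag{10}
$$

**Lemma 4.** *Let $\Delta=b-a\,g(z,x(z,t))$. Then $\|\Delta\|_2\le C\delta^2$ for $0\le z\le1$.*

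*Proof.* Set

$$
F(z)=\|\Delta\|_2^2,\qquad f_j=(\partial_t^j\bar g)(z,x(z,t)),\qquad \Phi(z)=\mathbb E\langle f_0S\rangle .
$$

We have $|f_j|\le A\delta$ for $j=0,1,2$. The chain rule gives $f_j'=f_{j+1}x'$ and $\partial_zf_0=-if_2+f_1K$.

**Step 1: reduction to $\Phi$.** Expanding the square,

$$
F=\|b\|_2^2+\mathbb E\langle|a|^2|f_0|^2\rangle-2\operatorname{Re}\Phi .
$$

By (5), the first term is $\langle|g_0|^2\rangle+O(\delta^6)$.

For the second term, note that $x$ advances by $T$ over one period. Hence

$$
\langle x'|f_0|^2\rangle=\langle|g(z)|^2\rangle=\langle|g_0|^2\rangle .
$$

By (10), $|a|^2-x'=|b|^2-\kappa+M_-$, and Lemma 3 gives $\||a|^2-x'\|_1\le C\delta^2$. So the second term is $\langle|g_0|^2\rangle+O(\delta^4)$.

Finally, (3) gives $\Phi(0)=\langle|g_0|^2\rangle+O(\delta^4)$. Therefore

$$
F(z)\le C\delta^4+2|\Phi(z)-\Phi(0)|. \tag{11}
$$

**Step 2: the derivative of $\Phi$.** The process $f_0$ is bounded, adapted and of finite variation in $z$. By (8), integration by parts and (10),

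$$
\frac{d\Phi}{dz}=\mathbb E\big\langle-if_2S+f_1(KS-DJ)+f_1M_-J-f_1\kappa J\big\rangle .
$$

In the second term use (9) together with

$$
S\rho'-\rho S'=-\big((1-r)S\big)'-2rS' .
$$

In the last term use $J=iS'-2ib\bar a'$. Integrating by parts once more gives

$$
\begin{aligned}
\frac{d\Phi}{dz}={}&\mathbb E\big\langle if_2(x'-1)S\big\rangle\\
&+\mathbb E\big\langle-if_2x'rS-2if_1rS'+f_1M_-J\big\rangle\\
&+\mathbb E\big\langle i(f_2x'\kappa+f_1\kappa')S+2if_1\kappa\, b\bar a'\big\rangle .
\end{aligned} \tag{12}
$$

**Step 3: estimates.** Where $\rho>2$ we have $\rho\le2r$. Hence $|S|^2\le2|b|^2+4r^2$ everywhere. Also $|S|\le\rho$, and both $|S'|$ and $|J|$ are at most $|\psi||\psi'|$. Lemma 3 and (10) now give

$$
\|S\|_2\le C\delta,\qquad \|S'\|_2+\|J\|_2+\|x'\|_3+\|\psi\|_6\le C .
$$

The third line of (12) has modulus at most

$$
C\delta^3\big((\|x'\|_2+1)\|S\|_2+\|b\|_2\|a'\|_2\big)\le C\delta^4 .
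$$

The second line has modulus at most

$$
C\delta\big(\|x'\|_3\,\|\psi\|_6\,\|r\psi\|_2+\|r\|_2\|S'\|_2+\|M_-\|_2\|J\|_2\big)\le C\delta\varepsilon=C\delta^4 .
$$

For the first line, (10) gives

$$
\|(x'-1)S\|_1\le\|r+\kappa-M_-\|_2\|S\|_2+2\big\||b|^2S\big\|_1\le C\delta^3+2\big\||b|^2S\big\|_1 .
$$

Where $\rho>2$, we have $|b|^2|S|\le\rho^2\le4r^2$. Where $\rho\le2$, we have $|b|\le|\Delta|+C\delta$ and $|\Delta|\le C$, so

$$
|b|^2|S|\le\sqrt2\,|b|^3\le C(\delta^3+|\Delta|^2).
$$

Hence $\||b|^2S\|_1\le C(\delta^3+F)$.

Altogether $|d\Phi/dz|\le C\delta^4+C\delta F$. By (11),

$$
F(z)\le C\delta^4+C\delta\int_0^zF(s)\,ds .
$$

Gronwall's lemma gives $F\le C\delta^4$. ∎

## 5. The timing error is small

Lemma 3 alone gives only $\|\xi\|_1\le C$. We improve this by treating two scales separately. Mass conservation controls the short-scale variation of $\xi$. A wave equation controls its long-scale average.

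**Lemma 5.** *For $0\le z\le1$, $\|\xi\|_1\le C\delta$.*

*Proof.* Let $\eta=-\int_0^zm\,ds$. Since $K=-m+4\operatorname{Im}(\bar bb')$, (5) gives $\|\xi-\eta\|_1\le C\delta$. By (4),

$$
\eta'=r(z)-r(0)-M_+-2\varepsilon^2\sigma^2z ,
$$

so $\|\eta'\|_1\le C\varepsilon$.

Fix a smooth probability density $\phi$ supported in $(0,1)$. Put $\ell=\delta^{-2}\le T$ and $\phi_\ell(t)=\ell^{-1}\phi(t/\ell)$. Then

$$
\|\eta-\phi_\ell*\eta\|_1\le\ell\,\|\eta'\|_1\le C\delta .
$$

It therefore suffices to prove $\|\phi_\ell*m\|_1\le C\delta$ for every $z$.

Let $c=\sqrt2/\varepsilon$, $R_\pm=m\pm cr$ and $\Theta=4|\psi'|^2+\lambda r^2$. Lemma 3 gives $\|\Theta\|_1\le C$. Since $\lambda\rho^2=\lambda+c^2r+\lambda r^2$, equations (4) become

$$
dR_\pm\pm cR_\pm'\,dz=\big(r'''-\Theta'\pm2c\varepsilon^2\sigma^2\big)dz+dM_0\pm c\,dM_+ .
$$

Convolve with $\phi_\ell$, and integrate along the deterministic line $s\mapsto(s,\,t\mp c(z-s))$, $0\le s\le z$. This expresses $(\phi_\ell*R_\pm)(z,t)$ as a sum of four terms. Translations in $t$ do not change the norms $\|\cdot\|_p$, so the terms are bounded as follows.

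1. **Initial value.** By (3), $|m(0)|\le C\delta^2$ and $c|r(0)|\le C\delta$. This term is $O(\delta)$.

2. **Drift.** Move the derivatives onto $\phi_\ell$. The $\|\cdot\|_1$ norm is at most
$$
C\sup_s\big(\ell^{-3}\|r\|_1+\ell^{-1}\|\Theta\|_1+\varepsilon\big)\le C\delta^2 .
$$

3. **The integral against $dM_0$.** By Jensen's inequality, its quadratic variation rate is at most $C\varepsilon^2\,\phi_\ell*(|\psi'|^2+\rho)$, evaluated on the line. By the Itô isometry its $\|\cdot\|_2$ norm is at most $C\varepsilon$.

4. **The integral against $c\,dM_+$.** For an adapted $\mathbb C^2$-valued function $u$, Bessel's inequality shows that $\int_0^Tu(\tau)^*dw(\tau)\,d\tau$ has quadratic variation rate at most $\nu\int_0^T|u|^2$. Apply this with $u$ equal to $\psi$ times the shifted kernel, whose support has length at most $T$. Since $c\varepsilon=\sqrt2$, the rate is at most $C\,\phi_\ell^2*\rho$, evaluated on the line. Its mean over $t$ and the noise is at most $C\|\rho\|_1/\ell$. So the $\|\cdot\|_2$ norm of this term is at most $C\ell^{-1/2}=C\delta$.

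Thus $\|\phi_\ell*R_\pm\|_1\le C\delta$. Since $m=(R_++R_-)/2$, the lemma follows. ∎

**Proof of Theorem 2.** We have $|g(z,x)-g(z,t)|\le C\delta\min(1,|\xi|)$. For $p=1,2$ we also have $|a|^p\le1+|r|$. Hence

$$
\big\|a\,\big(g(z,x)-g(z,t)\big)\big\|_p^p\le C\delta^p(\|\xi\|_1+\|r\|_1)\le C\delta^{p+1}.
$$

Together with Lemma 4, this gives both bounds on $b-ag$. The remaining bounds follow from Lemma 3 and $|a|^2-1=r-|b|^2$. ∎

## 6. Proof of Theorem 1

### 6.1 The transmitted signal

Fix a roll-off $\theta\in(0,1)$. From now on, constants may also depend on $\theta$, $W$ and $N_0$.

Choose a smooth root-Nyquist spectrum $\chi:\mathbb R\to[0,1]$, that is, a function such that

- $\chi(s)=1$ for $|s|\le(1-\theta)/2$;
- $\chi(s)=0$ for $|s|\ge(1+\theta)/2$;
- $\sum_{j\in\mathbb Z}\chi(s+j)^2=1$ for all $s$.

Let $n=\lfloor WT/(2+2\theta)\rfloor$. For $0\le k<n$ define

$$
p_k(z,t)=\frac1n\sum_{d\in\mathbb Z}\chi(d/n)\,e^{i(1-z)(2\pi d/T)^2}\,e^{2\pi id(t/T-k/n)} .
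$$

Each $p_k$ solves $\partial_zp=ip''$ and has frequencies in $[-W/4,W/4]$. We need three further properties.

**(P1)** *For each $z$, the functions $\sqrt n\,p_k$ are orthonormal for $\langle u\bar v\rangle$. Their span contains $e^{2\pi idt/T}$ whenever $|d|\le(1-\theta)n/2$.*

The first claim follows from the identity for $\chi^2$. For the second, $\sum_ke^{2\pi idk/n}p_k$ contains only the modes congruent to $d$ modulo $n$, and $\chi$ vanishes at all of these except $d$.

**(P2)** *$\sum_k|p_k|^2\le2$ pointwise.*

Apply Parseval's identity in $k$ and then Cauchy–Schwarz. At most two modes in each residue class modulo $n$ contribute.

**(P3)** *$\sum_k(|p_k|+|p_k'|+|p_k''|)\le C$ pointwise.*

Poisson summation gives $\partial_t^jp_k(z,t)=\sum_{l\in\mathbb Z}v_j(nt/T-k+ln)$, where

$$
\hat v_j(s)=\chi(s)\,(2\pi ins/T)^j\,e^{i(1-z)(2\pi ns/T)^2}.
$$

Since $n/T\le W$, these functions are uniformly bounded in $C^2$ and supported in $[-1,1]$. Hence $|v_j(y)|\le C/(1+y^2)$, which proves (P3).

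Let $X_0,\dots,X_{n-1}$ be independent and uniform on the complex unit disc. Put

$$
g=\delta\sum_kX_kp_k ,
$$

and launch the input (3). Both $g_0$ and $|g_0|^2$ have frequencies in $[-W/2,W/2]$. For large $P$,

$$
|U(0,t)|^2=\tfrac P2\big(1+\tfrac14|g_0|^4\big)\le P .
$$

So the input is admissible and satisfies the peak constraint in (b).

By (P3), Theorem 2 applies conditionally on $X$, with constants independent of $X$. From now on $\mathbb E$ and $\|\cdot\|_p$ also average over $X$ and the receiver noise.

Define $\alpha=a/|a|$, with $\alpha=1$ where $a=0$. Since $(|a|-1)^2\le\big||a|^2-1\big|$, Theorem 2 gives

$$
\|a-\alpha\|_2\le C\delta. \tag{13}
$$

### 6.2 A linear channel known to the receiver

In Sections 6.2 and 6.3, all functions are evaluated at $z=1$. After rescaling, the receiver has

$$
y_1=\Pi a+\varepsilon\zeta_1,\qquad y_2=\Pi b+\varepsilon\zeta_2,\qquad \|\zeta_j\|_2\le C .
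$$

For a function $u$, let $\mathcal T(u)$ be the $n\times n$ matrix with entries $\mathcal T(u)_{kl}=n\langle u\,p_l\,\bar p_k\rangle$. It represents multiplication by $u$, compressed to the span of the pulses. By Bessel's inequality and (P2),

$$
\|\mathcal T(u)\|_{\rm op}\le\sup|u|,\qquad \|\mathcal T(u)\|_{\rm HS}^2\le2n\langle|u|^2\rangle . \tag{14}
$$

The product $p_l\bar p_k$ has frequencies in $[-W/2,W/2]$. Hence $\mathcal T(\Pi u)=\mathcal T(u)$.

The receiver computes

$$
G=\mathcal T(y_1),\qquad V_k=\delta^{-1}n\langle y_2\,\bar p_k\rangle .
$$

Then $V=GX+\mathcal E$, where

$$
\mathcal E_k=\delta^{-1}n\big\langle(b-ag+\varepsilon\zeta_2-\varepsilon\zeta_1g)\,\bar p_k\big\rangle .
$$

Theorem 2 and (P3) give

$$
\sum_k\mathbb E|\mathcal E_k|\le Cn\delta. \tag{15}
$$

The next lemma allows arbitrary dependence among $X$, $G$ and $\mathcal E$.

**Lemma 6.** $I(X;Y)\ge\mathbb E\log\det(\mathrm{Id}+\delta^{-2}G^*G)-Cn$.

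*Proof.* Round the real and imaginary parts of each $\mathcal E_k$ to the nearest multiple of $\delta$, and call the result $\tilde{\mathcal E}$. An integer random variable $N$ has entropy at most $1+\mathbb E|N|$, by comparison with the distribution proportional to $e^{-|j|}$. So (15) gives $H(\tilde{\mathcal E})\le Cn$.

The pair $(Y,\tilde{\mathcal E})$ determines $G$ and $\tilde V=V-\tilde{\mathcal E}$. Consider the conditional density

$$
v\longmapsto\mathcal Z^{-1}\exp\big(-|v|^2-\delta^{-2}|\tilde V-Gv|^2\big)\qquad\text{on }\mathbb C^n .
$$

Completing the square shows that $\mathcal Z\le\pi^n/\det(\mathrm{Id}+\delta^{-2}G^*G)$. Moreover, $|X|^2\le n$ and $|\tilde V-GX|^2\le n\delta^2$. Nonnegativity of relative entropy therefore gives

$$
h(X\mid Y,\tilde{\mathcal E})\le2n+n\log\pi-\mathbb E\log\det(\mathrm{Id}+\delta^{-2}G^*G).
$$

The lemma follows from $h(X)=n\log\pi$ and $I(X;Y)\ge I(X;Y,\tilde{\mathcal E})-H(\tilde{\mathcal E})$. ∎

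### 6.3 Counting degrees of freedom

For a matrix $\mathsf A$ with decreasing singular values $s_i(\mathsf A)$, put

$$
\Psi(\mathsf A)=\Big(\sum_i\min\big(1,s_i(\mathsf A)\big)^2\Big)^{1/2}.
$$

By concavity of the logarithm,

$$
\log\det(\mathrm{Id}+\delta^{-2}G^*G)\ge\Psi(G)^2\log(1+\delta^{-2}). \tag{16}
$$

Mirsky's inequality [21] states that $\sum_i(s_i(\mathsf A)-s_i(\mathsf B))^2\le\|\mathsf A-\mathsf B\|_{\rm HS}^2$. So $\Psi$ is 1-Lipschitz in the Hilbert–Schmidt norm. By (14), $\mathcal T(\alpha)$ is a contraction, so $\Psi(\mathcal T(\alpha))=\|\mathcal T(\alpha)\|_{\rm HS}$. It follows that

$$
\|\mathcal T(a)\|_{\rm HS}\le\Psi(G)+2\|\mathcal T(a-\alpha)\|_{\rm HS}+\varepsilon\|\mathcal T(\zeta_1)\|_{\rm HS}.
$$

Square this, take expectations, and use (13), (14) and $\Psi(G)\le\sqrt n$. The result is

$$
\mathbb E\,\Psi(G)^2\ge\mathbb E\|\mathcal T(a)\|_{\rm HS}^2-C\delta n. \tag{17}
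$$

Let $n_0$ be the number of integers $d$ with $|d|\le(1-\theta)n/2$. By (P1), the span of the pulses contains the corresponding $n_0$ consecutive Fourier modes. Compressing to these modes cannot increase the Hilbert–Schmidt norm. Writing $\hat a_d$ for the Fourier coefficients of $a$, we get

$$
\|\mathcal T(a)\|_{\rm HS}^2\ \ge\ \sum_d(n_0-|d|)_+\,|\hat a_d|^2\ \ge\ n_0\langle|a|^2\rangle-\frac T{2\pi}\langle|a|^2\rangle^{1/2}\langle|a'|^2\rangle^{1/2}.
$$

Theorem 2 gives $\|a\|_2^2=1+O(\delta^2)$ and $\|a'\|_2\le\sigma+C\delta$. With (17) and Cauchy–Schwarz,

$$
\mathbb E\,\Psi(G)^2\ge n_0-\frac{\sigma T}{2\pi}-C\delta T .
$$

Insert this into (16) and Lemma 6. Use $I(U(0);Y)\ge I(X;Y)$, divide by $T$, and let $T\to\infty$:

$$
\mathcal C(P)\ge\Big(\frac{1-\theta}{1+\theta}\cdot\frac W2-\Omega-C\delta\Big)\log(1+\delta^{-2})-C .
$$

Now $\delta^{-2}=(P/2)^{1/3}$. Letting $P\to\infty$ and then $\theta\to0$ proves the lower bound in (a).

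The upper bound is the standard Gaussian one. In the original units, the mass balance gives

$$
\mathbb E\langle|U(L)|^2\rangle\le P+2N_AL(B+1/T).
$$

The output has $2WT+O(1)$ complex coordinates, each with independent additive Gaussian noise of variance $N_0$. Since $I(U(0);Y)\le I(U(L);Y)$,

$$
\mathcal C(P)\le2W\log\Big(1+\frac{P+2N_ABL}{2WN_0}\Big).
$$

This completes the proof of (a).

### 6.4 Spectral confinement

Fix any $z\in[0,1]$. We have $\|\psi\|_2^2=1+O(\delta^4)$ and $\|\psi'\|_2^2\le\sigma^2+C\delta^2$. This gives the first inequality in (b).

For the carrier, $\|(1-\Pi)a\|_2\le\|a'\|_2/(\pi W)$. Its out-of-band fraction is therefore at most $(2\Omega/W)^2+o(1)$, and $(2\Omega/W)^2\le16\Omega/W$ because $W>2\Omega$.

For the data, let $\mathcal F$ be the Fejér kernel with Fourier multiplier $(1-4|f|/W)_+$. It is a probability density. Put $u=\alpha-\mathcal F*\alpha$. Then $|u|\le2$, and Parseval's identity and (13) give

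$$
\|u\|_2\le\frac4W\cdot\frac{\|a'\|_2}{2\pi}+C\delta\le\frac{4\Omega}W+o(1).
$$

The product $(\mathcal F*\alpha)g$ has frequencies in $[-W/2,W/2]$. By Theorem 2 and (13),

$$
\|(1-\Pi)b\|_2\le\|b-\alpha g\|_2+\|ug\|_2\le C\delta^{3/2}+\|ug\|_2 .
$$

The symbols are independent and circular, with $\mathbb E|X_k|^2=\frac12$ and $\mathbb E|X_k|^4=\frac13\le2(\mathbb E|X_k|^2)^2$. Hence $\mathbb E|g|^4\le2(\mathbb E|g|^2)^2$ pointwise. By (P2), $\mathbb E|g|^2\le\delta^2$ pointwise, and by (P1), $\|g\|_2^2=\delta^2/2$. Therefore $\|g\|_4^2\le\delta^2$, and

$$
\|ug\|_2^2\le\|u\|_4^2\,\|g\|_4^2\le2\delta^2\|u\|_2\le\delta^2\Big(\frac{8\Omega}W+o(1)\Big).
$$

By (5), $\|b\|_2^2\ge\delta^2/2$. So the out-of-band fraction of $b$ is at most $16\Omega/W+o(1)$. This proves (b) and completes the proof of Theorem 1. ∎

## 7. Consequences and limits

**Spectral broadening.** The bound on $\mathbb E\mathcal H$ in Lemma 3 does not need two polarizations. For the scalar equation, (7) holds with $1+2\langle r\rangle$ in place of $1+3\langle r\rangle$. So an unmodulated scalar carrier keeps a root-mean-square bandwidth of at most $\Omega+o(1)$ as $P\to\infty$. The $\sqrt P$ broadening law of [14], which holds for every input when $\beta_2=0$, therefore fails for every $\beta_2>0$.

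**What remains open.** The capacity proof needs both normal dispersion and the second polarization. It does not decide the scalar case. It also does not decide anomalous dispersion, which is the regime of standard single-mode fiber at 1550 nm. The coefficient $1/6$ is not claimed to be sharp.

**Physical scope.** Theorem 1 concerns the model (1), which omits Brillouin and Raman scattering and polarization-mode dispersion. I have not estimated the power at which the new bound exceeds known rates. The theorem shows that dispersion, Kerr nonlinearity, amplifier noise and a fixed bandwidth do not by themselves impose a finite limit on capacity or spectral efficiency.

## References

1. P. P. Mitra and J. B. Stark, "Nonlinear limits to the information capacity of optical fibre communications," *Nature* 411 (2001).
2. R.-J. Essiambre, G. Kramer, P. J. Winzer, G. J. Foschini and B. Goebel, "Capacity limits of optical fiber networks," *J. Lightwave Technol.* 28 (2010).
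3. E. Agrell, "Conditions for a monotonic channel capacity," arXiv:1209.2820.
4. M. Secondini and E. Forestieri, "Scope and limitations of the nonlinear Shannon limit," *J. Lightwave Technol.* 35 (2017).
5. M. I. Yousefi, G. Kramer and F. R. Kschischang, "Upper bound on the capacity of the nonlinear Schrödinger channel," arXiv:1502.06455.
6. G. Kramer, M. I. Yousefi and F. R. Kschischang, "Upper bound on the capacity of a cascade of nonlinear and noisy channels," arXiv:1503.07652.
7. F. J. García-Gómez and G. Kramer, "Mismatched models to lower bound the capacity of dual-polarization optical fiber channels," arXiv:2104.07979.
8. M. Secondini, S. Civelli, E. Forestieri and L. Z. Khan, "New lower bounds on the capacity of optical fiber channels via optimized shaping and detection," arXiv:2112.03796.
9. K. S. Turitsyn, S. A. Derevyanko, I. V. Yurkevich and S. K. Turitsyn, "Information capacity of optical fiber channels with zero average dispersion," *Phys. Rev. Lett.* 91 (2003).
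10. M. I. Yousefi and F. R. Kschischang, "On the per-sample capacity of nondispersive optical fibers," *IEEE Trans. Inf. Theory* 57 (2011).
11. K. Keykhosravi, E. Agrell and G. Durisi, "Rates achievable on a fiber-optical split-step Fourier channel," arXiv:1512.01843.
12. M. I. Yousefi, "The asymptotic capacity of the optical fiber," arXiv:1610.06458.
13. M. Sefidgaran and M. Yousefi, "Lower bound on the capacity of the continuous-space SSFM model of optical fiber," arXiv:2011.11341.
14. G. Kramer, "Autocorrelation function for dispersion-free fiber channels with distributed amplification," arXiv:1705.00454.
15. S. V. Manakov, "On the theory of two-dimensional stationary self-focusing of electromagnetic waves," *Sov. Phys. JETP* 38 (1974).
16. P. K. A. Wai and C. R. Menyuk, "Polarization mode dispersion, decorrelation, and diffusion in optical fibers with randomly varying birefringence," *J. Lightwave Technol.* 14 (1996).
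17. T. Congy, A. M. Kamchatnov and N. Pavloff, "Dispersive hydrodynamics of nonlinear polarization waves in two-component Bose–Einstein condensates," *SciPost Phys.* 1, 006 (2016).
18. R. L. Jerrard and D. Smets, "On the motion of a curve by its binormal curvature," arXiv:1109.5483.
19. F. Béthuel, R. Danchin and D. Smets, "On the linear wave regime of the Gross–Pitaevskii equation," *J. Anal. Math.* 110 (2010).
20. T. Miyazaki and F. Kubota, "PSK self-homodyne detection using a pilot carrier for multibit/symbol transmission with inverse-RZ signal," *IEEE Photon. Technol. Lett.* 17 (2005).
21. L. Mirsky, "Symmetric gauge functions and unitarily invariant norms," *Quart. J. Math.* 11 (1960).
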